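\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{Ass}[equation]{Assumption}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\zfc}{\textnormal{\textsc{zfc}}}
\DeclareMathOperator{\colim}{colim}
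\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Cofibrant generation without combinatorial models]{Cofibrantly generated
  model categories without combinatorial models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We settle the question of whether every cofibrantly generated model category
  is Quillen equivalent to a combinatorial one. First, we give a counterexample
  in \zfc, in which all objects are small. Secondly, we show that the answer is
  affirmative in \zfc\ when the generators have a rank relative to the
  cofibrations. If it is only assumed that the generating cofibrations have
  presentable domains, an affirmative answer is equivalent to Vop\v{e}nka's
  principle in general, but holds in \zfc\ in the stable case. Thirdly, for
  stable model categories whose cofibrations are effective monomorphisms, we
  prove that the question is independent of \zfc, relative to a supercompact
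  cardinal.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A model category is cofibrantly generated when its factorisations can be
produced from two sets of morphisms by Quillen's small object argument. It is
combinatorial when, in addition, its underlying category is locally presentable.
Combinatorial model categories have presentations by generators and
relations~\cite{Du2}, and they model precisely the presentable
$\infty$-categories~\cite[A.3.7.6]{HTT}. Many cofibrantly generated model
categories, beginning with that of topological spaces, are not combinatorial.
The familiar ones do, however, \emph{have a combinatorial model}, ie they are
joined to a combinatorial model category by a zigzag of Quillen equivalences.
This note shows that this is not always so, and examines the hypotheses under
which it is.

G.~Raptis stated in~\cite{Ra} that, under Vop\v{e}nka's principle, every
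cofibrantly generated model category has a combinatorial model. J.~Rosick\'y
showed in~\cite{Ro} that the principle is necessary if smallness is deleted from
the definition of cofibrant generation, and left open the set-theoretic status
of the statement with the usual definition. The two authors later corrected a
mistake in this work~\cite{RR}. They recovered the conclusion, still under
Vop\v{e}nka's principle, at the price of a stronger smallness condition on the
domains of the generating cofibrations. They also proved it in \zfc\ when the
generating morphisms have presentable domains and codomains. This left the
original question unanswered, with or without large cardinals.

The answer turns on the difference between two notions of size. An object is
\emph{small} if its representable functor preserves the colimits of long
sequences of relative cell complexes. It has a \emph{rank}, relative to a class
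of morphisms, if the same is true of all sufficiently filtered diagrams in the
class. We take this notion from I.~L\'opez Franco~\cite[\S\S 9, 11]{LF}, who uses
rank to study cofibrant generation outside locally presentable categories. His
argument has two steps. Generators with a rank force sufficiently filtered
colimits of embeddings of algebraically fibrant objects to be fibrant. A family
of directed unions, indexed by cardinals, then violates every possible bound,
and shows that a certain factorisation system on $T_0$ spaces is not cofibrantly
generated.

The second step has a parallel in our main result, Theorem~\ref{thm:main}: there is, in
\zfc, a proper simplicial cofibrantly generated model category, with all its
objects small, that has no combinatorial model. The statement of~\cite{Ra}
therefore cannot be rescued by any consistent large cardinal axiom. The unions
used in~\cite{LF} are chains of ordinals, and chains are exactly what smallness
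controls. We work with directed unions of complete graphs of singular
cardinality, and use the Erd\H{o}s--Rado theorem to show that long chains do not
detect the resulting failure of accessibility.

The first step leads to positive results in \zfc. A combinatorial model exists
if the domains and codomains of the generators have a rank relative to the
cofibrations. This covers all finitely generated model categories. In the stable
case only the domains of the generating cofibrations need a rank. In the unstable
case the codomains do matter: without them, the conclusion implies Vop\v{e}nka's
principle, even if the domains are finitely presentable.

The article is organised as follows. Section~\ref{sec:background} fixes
terminology and recalls what we need about underlying $\infty$-categories.
Section~\ref{sec:cell} introduces the version of rank that is used in
Section~\ref{sec:existence} to prove the positive results.
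Section~\ref{sec:comma} describes the construction common to all our examples
and proves the necessity of Vop\v{e}nka's principle. The main counterexample is
in Section~\ref{sec:cliques}, and does not depend on Sections~\ref{sec:cell}
and~\ref{sec:existence}. Section~\ref{sec:effective} considers stable model
categories whose cofibrations are effective monomorphisms. There the answer is
affirmative if $V=L$, but is consistently negative, with a homotopy category
that is not even well generated. Appendix~\ref{sec:ultra} supplies the
ultrafilters needed for that example.

\section{Background on model categories}
\label{sec:background}

Our model categories are locally small and have all small limits and colimits.
Initial objects are denoted by $0$. Regular cardinals are infinite.

\subsection{Smallness and cofibrant generation}

We follow \cite[\S 2.1]{Ho} and \cite[Ch.~10--11]{Hi}. A \emph{$\lambda$-chain}
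is a diagram indexed by the ordinal $\lambda$. It is a \emph{$\lambda$-sequence}
if it is continuous at limit ordinals. For a set $I$ of morphisms of a cocomplete
category $\C$, a \emph{relative $I$-cell complex} is a transfinite composite of
pushouts of members of $I$, each pushout being one \emph{cell}. An object $Y$ is
an \emph{$I$-cell complex} if $0\to Y$ is a relative one.

An object $A$ is \emph{$\kappa$-small relative to $I$} if $\C(A,-)$ preserves
colimits of $\lambda$-sequences of relative $I$-cell complexes, for every regular
$\lambda\geq\kappa$. It is \emph{small} if this holds for some $\kappa$, and
\emph{finite} if it holds for $\kappa=\aleph_0$.

A model category is \emph{cofibrantly generated} by sets $I$ and $J$ if the
domains of each set are small relative to that set, the trivial fibrations are
the morphisms with the right lifting property against $I$, and the fibrations are
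those with the right lifting property against $J$. It is \emph{finitely
generated} if, moreover, the domains and codomains of $I$ and $J$ are finite
relative to $I$.

\subsection{The underlying $\infty$-category}

We write $\C_\infty$ for the $\infty$-category obtained from a model category
$\C$ by inverting the weak equivalences. The following facts will be used.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:map} $\C_\infty$ is locally small. If $C^\bullet$ is a
  cosimplicial resolution of $C$, then $\C(C^\bullet,-)$ computes $\Map(C,-)$
  on fibrant objects~\cite{DK}.
\item\label{F:adj} A Quillen adjunction induces an adjunction of underlying
  $\infty$-categories, which is an equivalence precisely for Quillen
  equivalences~\cite{MG}.
\item\label{F:rect} $\C_\infty$ is cocomplete, and
  $(\C^P)_\infty\to\operatorname{Fun}(P,\C_\infty)$ is an equivalence for each
  small category $P$ \cite[\S 7.7 and Thm.~7.9.8]{Ci}. If $\C$ is cofibrantly
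  generated, it follows by~\ref{F:adj} that colimits of projectively cofibrant
  diagrams are colimits in $\C_\infty$.
\item\label{F:pres} If $\C$ is combinatorial, then $\C_\infty$ is presentable
  \cite{Du2}, \cite[1.3.4.22]{HA}.
\end{enumerate}
The next lemma is a standard consequence of the work of Dugger and Lurie.

\begin{lemma}
  \label{l:criterion}
  Suppose that $\C_\infty$ has a set $\G$ of objects, each of them
  $\kappa$-compact for some $\kappa$, such that every object is a colimit of
  objects of $\G$. Then there is a left Quillen equivalence from a combinatorial
  model category to $\C$.
\end{lemma}
\begin{proof}
  Choose one regular $\kappa$ for all of $\G$, and let $\A$ be the closure of $\G$
  under $\kappa$-small colimits. The functor
  $\operatorname{Ind}_\kappa(\A)\to\C_\infty$ is fully faithful and preserves
  colimits \cite[5.3.5.11, 5.5.1.9]{HTT}. Its image contains $\G$, so it is an
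  equivalence. Thus $\C_\infty$ is presentable and $\A$ is dense in it.

  Write $\A$ as a localisation of a small category $P$ \cite[Prop.~7.3.15]{Ci}.
  By~\ref{F:rect}, the functor $P\to\C_\infty$ comes from some
  $\gamma\colon P\to\C$. By \cite[Prop.~2.3]{Du1}, $\gamma$ extends up to weak
  equivalence to a left Quillen functor $R$ on the projective model category of
  simplicial presheaves on $P$. The induced right adjoint is the composite
  $\C_\infty\to\mathcal{P}(\A)\to\mathcal{P}(P)$ of two fully faithful functors,
  where $\mathcal P$ denotes presheaves of spaces. As $\C_\infty$ is presentable,
  the image consists of the $S$-local objects for a set $S$ of morphisms
  \cite[5.5.4.2]{HTT}. The left Bousfield localisation at $S$ is combinatorial,
  $R$ is a left Quillen functor on it \cite[Prop.~3.3.18]{Hi}, and it is a
  Quillen equivalence by~\ref{F:adj}.
\end{proof}

\begin{ex}
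  \label{ex:trivial}
  Any complete and cocomplete category $\C$ has a \emph{trivial} model
  structure. The weak equivalences are the isomorphisms, and all morphisms are
  both fibrations and cofibrations. It is proper, and simplicial with discrete
  hom-spaces. Here $\C_\infty$ is $\C$ itself, so by \ref{F:adj} and~\ref{F:pres}
  it can have a combinatorial model only if $\C$ is locally presentable. Trivial
  model structures were brought to bear on our question in~\cite{Ro}.

  For an object $A$, let $I_A$ consist of $0\to A$ and the codiagonal
  $A+A\to A$. A morphism $f$ has the right lifting property against $I_A$ if and
  only if $\C(A,f)$ is a bijection.
\end{ex}

\section{Cell diagrams and rank}
\label{sec:cell}

\begin{Ass}
  In this section and the next, $\C$ is a model category cofibrantly generated
  by $I$ and $J$. Cell complexes are $I$-cell complexes, and $\kappa$ denotes a
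  regular cardinal.
\end{Ass}

Let $P$ be a poset. Evaluation $\C^P\to\C$ at $p\in P$ has a left adjoint
$A\mapsto p\cdot A$. The diagram $p\cdot A$ has value $A$ at each $q\geq p$ and
$0$ elsewhere. The morphisms $p\cdot i$, for $i\in I$, generate the cofibrations
of the projective model structure \cite[Thm.~11.6.1]{Hi}. A cell complex for
these morphisms will be called a \emph{cell diagram} on $P$, and a cell
$p\cdot i$ will be said to have \emph{position} $p$.

For a down-closed $Q\subseteq P$ we write $D_Q$ for the colimit of $D$ over $Q$.
In particular, $D_P=\colim D$, $D_{{\downarrow}p}=D_p$ and $D_\emptyset=0$.

\begin{lemma}
  \label{l:cells}
  Let $D$ be a cell diagram on $P$, and let $Q$ and $Q'$ be down-closed.
  \begin{enumerate}
  \item\label{i:rel} If $Q\subseteq Q'$, then $D_Q\to D_{Q'}$ is a relative cell
    complex, whose cells are those of $D$ with position in $Q'\setminus Q$.
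  \item\label{i:union} $D_{Q\cup Q'}$ is the pushout of $D_Q$ and $D_{Q'}$ under
    $D_{Q\cap Q'}$, and $Q\mapsto D_Q$ sends unions of chains to colimits.
  \item\label{i:push} If $D'$ is obtained from $D$ by attaching cells with
    positions $\leq p$, then $D_P\to D'_P$ is the pushout of $D_p\to D'_p$ along
    $D_p\to D_P$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The functor $D\mapsto D_Q$ preserves colimits. It sends $q\cdot A$ to $A$ if
  $q\in Q$, and to $0$ otherwise. Hence (\ref{i:union}) holds for the diagrams
  $q\cdot A$, and it passes to their iterated colimits.

  For (\ref{i:rel}), let $D^\beta$ be the stages of $D$. The pushouts
  $D_Q+_{D^\beta_Q}D^\beta_{Q'}$ form a sequence from $D_Q$ to $D_{Q'}$. The step
  given by a cell $q\cdot i$ is a pushout of $i$ if $q\in Q'\setminus Q$, and an
  isomorphism otherwise.

  Finally, if $q\leq p$, then evaluation at $p$ and the colimit over $P$ both
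  send $q\cdot i$ to $i$. Pasting of pushouts gives (\ref{i:push}) for one cell,
  and induction gives the general case.
\end{proof}

\begin{df}
  \label{df:rank}
  Let $P$ be a directed poset. An object $A$ is \emph{$P$-small} if $\C(A,-)$
  preserves the colimit of each cell diagram on $P$. It has \emph{cell rank}
  $\leq\kappa$ if it is $P$-small for every $\kappa$-directed $P$.
\end{df}

Since $\kappa$-small limits commute with $\kappa$-directed colimits in $\Set$, the
objects that have some cell rank are closed under small colimits and retracts.

\begin{ex}
  \label{ex:rank}
  Let $\mathcal{M}$ be a subcategory of $\C$ containing the relative cell
  complexes. As in \cite[\S 9]{LF}, an object $A$ has an \emph{$\mathcal{M}$-rank}
  if, for some $\kappa$, the functor $\C(A,-)$ preserves colimits of
  $\kappa$-filtered diagrams that lie in $\mathcal{M}$. Such an object has a cell
  rank, by Lemma~\ref{l:cells}(\ref{i:rel}). In particular, presentable objects
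  have a cell rank.
\end{ex}

\begin{ex}
  \label{ex:finite}
  An object $A$ that is finite relative to $I$ has cell rank $\aleph_0$. To see
  this, let $D$ be a cell diagram on $P$. We show by induction on the cardinality
  of a directed subset $R\subseteq P$ that
  $\colim_{p\in R}\C(A,D_p)\to\C(A,D_{{\downarrow}R})$ is bijective. If $R$ is
  finite, it has a top element. Otherwise $R$ is the union of a continuous chain
  of directed subsets $R_\alpha$ of smaller cardinality \cite[Lemma~1.6]{AR},
  whose length we may take to be regular. By Lemma~\ref{l:cells}, the
  $D_{{\downarrow}R_\alpha}$ form a sequence of relative cell complexes with
  colimit $D_{{\downarrow}R}$, and $\C(A,-)$ preserves this colimit.
\end{ex}

\begin{lemma}
  \label{l:mono}
  Suppose that cofibrations are monomorphisms. Let $D$ be a cell diagram on a
  $\kappa$-directed $P$, and let $Y$ be a cell complex with fewer than $\kappa$
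  cells. If $g\colon Y\to D_P$ carries the characteristic map of each cell of $Y$
  to that of a cell of $D_P$, then $g$ factors through some $D_p$.
\end{lemma}
\begin{proof}
  Take $p$ above the positions of the cells in question. Their characteristic
  maps factor through the monomorphism $D_p\to D_P$. Factorisations through a
  monomorphism are unique, hence compatible with the attaching maps. They
  assemble, by induction on the cells of $Y$, into a factorisation of $g$.
\end{proof}

\begin{ex}
  \label{ex:cellular}
  Recall that $\C$ is \emph{cellular} \cite[Def.~12.1.1]{Hi} if its cofibrations
  are effective monomorphisms, the domains of $J$ are small relative to $I$, and
  the domains and codomains of $I$ are compact. Compactness of $A$ provides a
  cardinal $\gamma$ such that any morphism from $A$ to a presented cell complex
  factors through a subcomplex with at most $\gamma$ cells. By
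  Lemma~\ref{l:mono}, the domains and codomains of $I$ then have a cell rank.
\end{ex}

The remaining two statements are a form of the fat small object argument of
\cite{MRV} and \cite[\S 2.1]{RR}, which goes back to \cite[\S A.1.5]{HTT}.

\begin{lemma}
  \label{l:lift}
  Let $P$ be directed and suppose that the domains of $I$ are $P$-small. Let $D$
  be a cell diagram on $P$. Any relative cell complex $D_P\to Y$ has the form
  $D_P\to D'_P$, where $D'$ is obtained from $D$ by attaching one cell for each
  cell of $D_P\to Y$. The position of each new cell can be taken above any
  prescribed element of $P$.
\end{lemma}
\begin{proof}
  Suppose that the stage $Y^\beta$ has been written as $D^\beta_P$, and that the
  next cell $i\colon A\to B$ is attached along $A\to Y^\beta$. This morphism
  factors through $D^\beta_p$ for all sufficiently large $p$. Let $D^{\beta+1}$
  be the pushout of $p\cdot i$ along the resulting $p\cdot A\to D^\beta$. Then
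  $D^{\beta+1}_P=Y^{\beta+1}$. At limit stages take colimits.
\end{proof}

We write $[S]^{<\kappa}$ for the poset of subsets of $S$ of cardinality less than
$\kappa$. It is $\kappa$-directed.

\begin{cor}
  \label{cor:fat}
  Let $Y$ be a cell complex with set of cells $S$, and let $P=[S]^{<\kappa}$. If
  the domains of $I$ are $P$-small, then $Y=D_P$ for a cell diagram $D$ on $P$
  such that the cells of each $D_T$ belong to $T$.

  Consequently, if the domains of $I$ have cell rank $\leq\kappa$, then each
  object of $\C_\infty$ is a colimit of cell complexes with fewer than $\kappa$
  cells. These form a set, up to isomorphism.
\end{cor}
\begin{proof}
  Apply Lemma~\ref{l:lift} to $0\to Y$, placing the cell $s$ above $\{s\}$. The
  second claim follows from~\ref{F:rect}, as each object is weakly equivalent to
  a cell complex. The last holds because $\C$ is locally small.
\end{proof}

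\section{Existence of combinatorial models}
\label{sec:existence}

The first theorem of this section rests on the observation, made for algebraic
weak factorisation systems in \cite[\S 9]{LF}, that rank makes filtered colimits
of fibrant objects fibrant. Mapping spaces into such a colimit can then be
computed without any further replacement.

\begin{theorem}
  \label{thm:rank}
  If the domains and codomains of $I$ and the domains of $J$ have a cell rank,
  then $\C$ has a combinatorial model.
\end{theorem}
\begin{proof}
  By Lemma~\ref{l:criterion} and Corollary~\ref{cor:fat}, it suffices to show that
  each cofibrant $C$ is $\kappa$-compact in $\C_\infty$ for some $\kappa$. Every
  cofibrant object has a cell rank, being a retract of an iterated colimit of
  domains and codomains of $I$. Choose a cosimplicial resolution $C^\bullet$, and
  a $\kappa$ that bounds the cell ranks of all the $C^n$ and of the domains
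  of~$J$.

  Compactness can be tested on diagrams indexed by a $\kappa$-directed poset $P$
  \cite[5.3.1.18]{HTT}. By~\ref{F:rect}, such a diagram comes from $\C^P$. Take a
  fibrant replacement and then apply the small object argument. This represents
  the diagram by a cell diagram $D$ with each $D_p$ fibrant, and $D_P$ is its
  colimit in $\C_\infty$.

  A morphism into $D_P$ from the domain of some $j\in J$ factors through some
  $D_p$, and so extends along $j$. Thus $D_P$ is fibrant, and~\ref{F:map} gives
  \[
    \Map(C,D_P)\simeq\C(C^\bullet,D_P)\cong\colim_p\C(C^\bullet,D_p)
    \simeq\colim_p\Map(C,D_p).
  \]
  The last step holds because filtered colimits of simplicial sets are homotopy
  colimits.
\end{proof}

In a stable model category, a cofibration between cofibrant objects is a weak
equivalence precisely when its cofibre is weakly contractible. This allows us to
dispense with two of the three hypotheses.

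\begin{theorem}
  \label{thm:stable}
  If $\C$ is stable and the domains of $I$ have a cell rank, then $\C$ has a
  combinatorial model.
\end{theorem}
\begin{proof}
  As before, it suffices to show that each cell complex $C$ is $\kappa$-compact
  in $\C_\infty$ for some $\kappa$. Factor each $j\in J$ as a relative cell
  complex $j'$ followed by a trivial fibration. Then $j'$ is a trivial
  cofibration, and $j$ is a retract of $j'$ under their common domain. Factor the
  codiagonal in the same way, as $C+C\to\operatorname{Cyl}C\to C$. Choose
  $\kappa$ that bounds the cell ranks of the domains of $I$, and exceeds the
  number of cells of $C$, of $C+C\to\operatorname{Cyl}C$ and of each $j'$.

  Let $D$ be a cell diagram on a $\kappa$-directed $P$ with each $D_p$ fibrant.
  We shall use the following observation twice.
  \begin{itemize}
  \item[($*$)] Suppose that $D'$ is obtained from $D$ by attaching fewer than
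    $\kappa$ cells, and that $D_P\to D'_P$ is a weak equivalence. Then, for all
    large $p$, the morphism $D_p\to D'_p$ is a trivial cofibration of which
    $D_P\to D'_P$ is a pushout.
  \end{itemize}
  Indeed, take $p$ above the new positions. By Lemma~\ref{l:cells}(\ref{i:push}),
  the two morphisms are cofibrations between cofibrant objects with the same
  cofibre.

  First, $D_P$ is fibrant. Given $f$ from the domain of $j'$ to $D_P$, let
  $D_P\to Y$ be the pushout of $j'$ along $f$. By Lemma~\ref{l:lift} and ($*$),
  this is also a pushout of a trivial cofibration $D_p\to D'_p$. The latter has a
  retraction, since $D_p$ is fibrant. Hence $D_P\to Y$ has a retraction, and $f$
  extends along $j'$ and so along $j$.

  Secondly, $\colim_p[C,D_p]\to[C,D_P]$ is surjective, where brackets denote
  morphisms in the homotopy category. An element of the codomain is represented
  by some $b\colon C\to D_P$. Form the mapping cylinder
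  \[
    Y=(D_P+C)+_{C+C}\operatorname{Cyl}C
  \]
  by pushing out along $b+1_C$. The morphism $u\colon D_P\to Y$ is a trivial
  cofibration, and the other end $e\colon C\to Y$ is homotopic to $ub$. Pick
  $q\in P$ and apply Lemma~\ref{l:lift} to the cell diagram $D+q\cdot C$. We
  obtain $D'$ as in ($*$), with $D'_P=Y$, such that $e$ factors through $D'_q$.
  For large $p\geq q$, the morphism $D_p\to D'_p$ is a weak equivalence.
  Therefore $b=u^{-1}e$ factors through $D_p$ in the homotopy category.

  We have shown that $\colim_p[C,X_p]\to[C,X]$ is surjective for every
  $\kappa$-directed diagram $(X_p)$ in $\C_\infty$ with colimit $X$. It is also
  injective. For, if $c\in[C,X_p]$ vanishes in $[C,X]$, then it lifts to the
  fibre of $X_p\to X$. By stability this is the colimit, over $q\geq p$, of the
  fibres of $X_p\to X_q$. By surjectivity $c$ lifts to one of these, and so
  vanishes in some $[C,X_q]$. Applying this to all shifts of the diagram, we see
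  that $\colim_p\Map(C,X_p)\to\Map(C,X)$ is an isomorphism on homotopy groups.
\end{proof}

Examples~\ref{ex:rank}, \ref{ex:finite} and~\ref{ex:cellular} now yield:

\begin{cor}
  \label{cor:classes}
  A cofibrantly generated model category has a combinatorial model in each of the
  following cases.
  \begin{enumerate}
  \item All its objects have a rank relative to the cofibrations.
  \item\label{i:fg} It is finitely generated.
  \item It is cellular and the domains of $J$ are cofibrant.
  \item It is cellular and stable.
  \end{enumerate}
\end{cor}

\begin{rmk}
  The closest earlier results are those of~\cite{RR}. Their theorem in \zfc\ asks
  for generators that are presentable in $\C$, which already excludes the usual
  generators for topological spaces; it is a special case of
  Theorem~\ref{thm:rank}. Their general theorem places no condition on the
  codomains of $I$, and in this respect goes beyond Theorem~\ref{thm:rank}, but it
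  uses Vop\v{e}nka's principle. Theorem~\ref{thm:stable} uses stability in place
  of that principle. The next section shows that one cannot do without both.
\end{rmk}

\section{Comma categories and Vop\v{e}nka's principle}
\label{sec:comma}

Let $F\colon\G\to\V$ be an arbitrary functor between locally presentable
categories. The objects of the comma category $F{\downarrow}\V$ are the triples
$(G,X,\varphi)$ with $\varphi\colon FG\to X$. A morphism to $(G',X',\varphi')$ is
a pair $(g,h)$ with $h\varphi=\varphi'F(g)$. We denote the projections to $\G$
and $\V$ by $\pi_1$ and $\pi_2$.

\begin{lemma}
  \label{l:comma}
  The category $F{\downarrow}\V$ is complete and cocomplete. Furthermore:
  \begin{enumerate}
  \item\label{i:pi} $\pi_1$ preserves colimits, and $\pi_2$ preserves the colimit
    of a diagram $D$ whenever $F$ preserves that of $\pi_1D$.
  \item The projections have left adjoints $L_1G=(G,FG,1)$ and
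    $L_2X=(0,F0+X,\mathrm{in}_1)$.
  \item\label{i:acc} If $F{\downarrow}\V$ is locally presentable, then $F$ is
    accessible.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Limits are computed componentwise. The colimit of a diagram
  $(G_d,X_d,\varphi_d)$ has first component $G=\colim G_d$, and second component
  the pushout of
  \[
    FG\longleftarrow\colim FG_d\longrightarrow\colim X_d.
  \]
  This gives (\ref{i:pi}). The two adjunctions are immediate from the definition
  of a morphism. Left and right adjoints between locally presentable categories
  are accessible \cite[Prop.~2.23]{AR}, so (\ref{i:acc}) follows from
  $F=\pi_2L_1$.
\end{proof}

A \emph{graph} is a set with a binary relation, and $\Gra$ is the locally
finitely presentable category of graphs and relation-preserving maps. Let $v$ be
the graph with one vertex and no edges, and $e$ the graph with two vertices and a
single edge from one to the other. They represent the functors of vertices and of
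edges, which jointly reflect isomorphisms.

\emph{Vop\v{e}nka's principle} asserts that $\Gra$ has no large discrete full
subcategory \cite[Ch.~6]{AR}. Statements that quantify over classes may be read
in G\"odel--Bernays set theory.

\begin{theorem}
  \label{thm:vp}
  The following are equivalent.
  \begin{enumerate}
  \item\label{i:vp} Vop\v{e}nka's principle.
  \item\label{i:pd} Every cofibrantly generated model category whose generating
    cofibrations have presentable domains has a combinatorial model.
  \item\label{i:fpd} The same statement, with finitely presentable domains.
  \end{enumerate}
\end{theorem}
\begin{proof}
  That (\ref{i:vp}) implies (\ref{i:pd}) is a special case of the main theorem of
  Raptis and Rosick\'y~\cite{RR}, and (\ref{i:pd}) trivially implies
  (\ref{i:fpd}).

  Suppose that $\mathcal{R}$ is a large discrete full subcategory of $\Gra$. Define
  a functor $\chi$ from $\Gra$ to the poset $\two=\{0<1\}$ by declaring that
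  $\chi G=1$ if and only if some member of $\mathcal{R}$ maps to $G$. Given a
  regular $\kappa$, pick $G\in\mathcal{R}$ with at least $\kappa$ vertices. It is
  the $\kappa$-directed colimit of its full subgraphs $G'$ with fewer than $\kappa$
  vertices. We have $\chi G=1$. On the other hand $\chi G'=0$, for otherwise there
  would be a non-surjective morphism between members of $\mathcal{R}$. So $\chi$
  is not accessible, and $\chi{\downarrow}\two$ is not locally presentable.

  Now let $I=I_{L_1v}\cup I_{L_1e}\cup\{0\to L_21\}$ and $J=\emptyset$. A morphism
  has the right lifting property against $I$ if and only if both its components
  are invertible. The domains of $I$ are images of finite graphs under $L_1$, so
  they are finitely presentable, because $\pi_1$ preserves colimits. Thus $I$ and
  $J$ cofibrantly generate the trivial model structure on $\chi{\downarrow}\two$.
  By Example~\ref{ex:trivial}, (\ref{i:fpd}) fails.
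\end{proof}

\section{Cliques of singular size}
\label{sec:cliques}

We can now answer the original question. No set-theoretic hypothesis is made in
this section.

\begin{theorem}
  \label{thm:main}
  For each regular cardinal $\rho$ there is a proper simplicial cofibrantly
  generated model category $\C_\rho$ with the following properties.
  \begin{enumerate}
  \item\label{i:no} It is not Quillen equivalent to any combinatorial model
    category.
  \item\label{i:all} For each object $A$, the functor $\C_\rho(A,-)$ preserves
    colimits of all $\lambda$-chains, for all sufficiently large regular $\lambda$.
  \item\label{i:gen} It is generated by a finite set $I$ and by $J=\emptyset$. If
    $A$ is a domain or codomain of $I$, then {\normalfont(\ref{i:all})} holds for
    every regular $\lambda\neq\rho$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Example~\ref{ex:cliques} below provides a functor $F\colon\Gra\to\Set$ that is
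  not accessible but preserves colimits of $\lambda$-chains for every regular
  $\lambda\neq\rho$. Let $\C_\rho$ be $F{\downarrow}\Set$ with its trivial model
  structure. Lemma~\ref{l:comma}(\ref{i:acc}) and Example~\ref{ex:trivial}
  give~(\ref{i:no}).

  Let $I=I_{L_1v}\cup I_{L_1e}\cup I_{L_21}$. The objects $L_1v$, $L_1e$ and $L_21$
  represent the functors that send $(G,X,\varphi)$ to the vertices of $G$, the
  edges of $G$, and $X$. These functors jointly reflect isomorphisms, so the
  morphisms with the right lifting property against $I$ are the isomorphisms. By
  Lemma~\ref{l:comma}(\ref{i:pi}), the three functors, and hence their finite
  products, preserve colimits of $\lambda$-chains for regular $\lambda\neq\rho$.
  This proves cofibrant generation and~(\ref{i:gen}).

  Finally, the functor represented by $(G,X,\varphi)$ is the equaliser of two
  natural transformations
  \[
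    \Gra(G,\pi_1-)\times\Set(X,\pi_2-)\rightrightarrows\Set(FG,\pi_2-).
  \]
  Both functors displayed preserve colimits of $\lambda$-chains when $\lambda$ is
  regular and exceeds $\rho$, $|G|$, $|X|$ and $|FG|$. This proves~(\ref{i:all}).
\end{proof}

For a cardinal $\nu$, let $K_\nu$ be the graph with vertex set $\nu$ whose edges
are the pairs $(x,y)$ with $x\neq y$. A \emph{$\nu$-clique} in $G$ is a morphism
$K_\nu\to G$. If $G$ has no loops, ie no edges $(x,x)$, then its cliques are
injective.

Recall the Erd\H{o}s--Rado theorem~\cite{ER}: if $\nu$ is infinite and the
two-element subsets of $(2^\nu)^+$ are coloured with at most $\nu$ colours, then
there is a subset of cardinality $\nu^+$ on which the colouring is constant.

\begin{lemma}
  \label{l:er}
  Let $G$ be the colimit of a $\lambda$-chain of graphs $G_\alpha$, with $\lambda$
  regular, and let $\nu$ be infinite. If $G$ has a $(2^\nu)^+$-clique, then some
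  $G_\alpha$ has a $\nu$-clique.
\end{lemma}
\begin{proof}
  Let $f$ be the given clique. For each $x<(2^\nu)^+$, choose a vertex $\tilde x$
  that maps to $f(x)$, at some stage of the chain. For $x\neq y$, choose
  $c\{x,y\}<\lambda$ beyond the stages of $\tilde x$ and $\tilde y$, such that
  their images in $G_{c\{x,y\}}$ are joined by edges in both directions.

  It is enough to find a set $H$ of cardinality $\nu$ on whose pairs $c$ is bounded
  by some $\alpha<\lambda$. The images of the $\tilde x$, for $x\in H$, then form a
  clique in $G_\alpha$. If $\lambda>\nu$, any $H$ of cardinality $\nu$ will do, as
  $\lambda$ is regular. If $\lambda\leq\nu$, the Erd\H{o}s--Rado theorem provides
  one on which $c$ is constant.
\end{proof}

\begin{ex}
  \label{ex:cliques}
  Let $\mathbb{S}$ be the class of strong limit cardinals that are greater than
  $\rho$ and have cofinality $\rho$. It is a proper class, since it contains
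  $\beth_{\alpha+\rho}$ for each $\alpha\geq\rho$. For a graph $G$ without loops,
  put
  \[
    FG=\{0\}\cup\{\mu\in\mathbb{S}:
    \text{$G$ has a $\nu$-clique for every $\nu<\mu$}\}.
  \]
  Each such $\mu$ is at most $|G|$, so $FG$ is a set. If $G$ has a loop, put
  $FG=\{0\}$. Given a morphism $g\colon G\to G'$, either $G'$ has a loop, and we
  let $F(g)$ be the unique map, or neither graph has a loop, and we let $F(g)$ be
  the inclusion $FG\subseteq FG'$. This defines a functor $F\colon\Gra\to\Set$.

  The functor $F$ is not accessible. Given a regular $\kappa$, choose
  $\mu\in\mathbb{S}$ with $\mu>\kappa$. The graph $K_\mu$ is the $\kappa$-directed
  colimit of its full subgraphs with fewer than $\kappa$ vertices. None of these
  has a $\kappa$-clique, so the element $\mu\in FK_\mu$ comes from none of them.

  Now let $G$ be the colimit of a $\lambda$-chain $(G_\alpha)$, with
  $\lambda\neq\rho$ regular. If $G$ has a loop, then so does $G_\alpha$ for all
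  large $\alpha$, and $F$ preserves the colimit. Otherwise no $G_\alpha$ has a
  loop, and we must show that each non-zero $\mu\in FG$ lies in some $FG_\alpha$.

  For infinite $\nu<\mu$ we have $(2^\nu)^+<\mu$. By Lemma~\ref{l:er}, there is a
  least $\alpha(\nu)<\lambda$ such that $G_{\alpha(\nu)}$ has a $\nu$-clique. The
  function $\nu\mapsto\alpha(\nu)$ is non-decreasing, and we claim that it is
  bounded in $\lambda$. If $\lambda>\rho$, it is bounded on a cofinal set of $\rho$
  arguments, hence everywhere. If $\lambda<\rho$ and it were unbounded, it would be
  unbounded on some set of $\lambda$ arguments. These would have an upper bound
  $\nu<\mu$, and $\alpha(\nu)$ would bound their values, which is absurd. Any bound
  $\alpha$ satisfies $\mu\in FG_\alpha$, as required.
\end{ex}

\begin{rmk}
  Theorem~\ref{thm:main}(\ref{i:gen}) allows a single exceptional regular
  cardinal, which can be chosen at will. This cannot be improved: with no
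  exception the model category would be finitely generated, and
  Corollary~\ref{cor:classes}(\ref{i:fg}) would apply.

  Two ingredients of the example are classical. Singular cardinals are the reason
  why $\kappa$-directed colimits cannot be reduced to $\kappa$-directed chains for
  uncountable $\kappa$ \cite[Ch.~1]{AR}. Functors on graphs that record a cardinal
  invariant, and collapse in the presence of a loop, are a familiar source of
  counterexamples in the theory of functor algebras and coalgebras;
  compare~\cite{AT}.
\end{rmk}

The left Bousfield localisation of a left proper model category at a set of
morphisms is cofibrantly generated if the model category is cellular
\cite[Thm.~4.1.1]{Hi} or, by a theorem of J.~Smith, combinatorial. Our example
shows that cofibrant generation is not a sufficient hypothesis for this either.

\begin{prop}
  \label{prop:loc}
  The model category $\C_\rho$ has no cofibrantly generated left Bousfield
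  localisation at the finite set $S=I_{L_1v}\cup I_{L_1e}$.
\end{prop}
\begin{proof}
  The $S$-local objects are those whose graph is the terminal graph $1$. The
  reflection sends $(G,X,\varphi)$ to $1$ together with the pointed set
  $X/\im\varphi$. Hence $(g,h)\colon(G,X,\varphi)\to(G',X',\varphi')$ is an
  $S$-local equivalence if and only if $h$ restricts to a bijection
  $X\setminus\im\varphi\to X'\setminus\im\varphi'$.

  Suppose that the localisation has a set $J_S$ of generating trivial
  cofibrations. Choose $\mu\in\mathbb{S}$ larger than all the graphs that occur in
  $J_S$. Let $r\colon FK_\mu\to FK_\mu\setminus\{\mu\}$ send $\mu$ to $0$ and fix
  the other elements. Then
  \[
    f=(1,r)\colon(K_\mu,FK_\mu,1)\longrightarrow(K_\mu,FK_\mu\setminus\{\mu\},r)
  \]
  is an $S$-local equivalence. It is not invertible, so it is not a trivial
  fibration. We reach a contradiction by showing that it lifts against $J_S$.

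  Consider a square from $(g,h)\in J_S$ to $f$, with top $(a,u)$ and bottom
  $(a',u')$. Define $w\colon X'\to FK_\mu$ to be $u'$ on $\im\varphi'$ and
  $uh^{-1}$ on its complement. Then $rw=u'$. Since $\mu\notin FG'$, we have
  $w\varphi'=rF(a')=F(a')$, so $(a',w)$ is a morphism. Lastly, $wh=u$ holds outside
  $\im\varphi$ by definition, and on $\im\varphi$ because
  $wh\varphi=w\varphi'F(g)=F(a'g)=u\varphi$. Thus $(a',w)$ is a diagonal filler.
\end{proof}

\section{Effective monomorphisms}
\label{sec:effective}

Every morphism of $\C_\rho$ is a cofibration. In many model categories of
interest, by contrast, each cofibration is an effective monomorphism, ie the
equaliser of its cokernel pair. In that case the gap between smallness and rank
is governed by ultrafilters.

An ultrafilter on an infinite set $S$ is \emph{uniform} if all its members have
cardinality $|S|$. It is \emph{regular} if it has a family of $|S|$ members such
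that each point belongs to only finitely many of them. H.-D.~Donder proved that
every uniform ultrafilter is regular if $V=L$~\cite{Do}.

\begin{prop}
  \label{prop:L}
  Assume that every uniform ultrafilter is regular. Let $\C$ be a cofibrantly
  generated model category whose cofibrations are effective monomorphisms. Then
  every object that is small relative to $I$ has a cell rank.
\end{prop}
\begin{proof}
  We begin with an observation modelled on \cite[\S 12.2]{Hi}. Let $D$ be a cell
  diagram on $P$. If $f\colon A\to D_P$ factors through both $X=D_Q$ and
  $Y=D_{Q'}$, then it factors through $Z=D_{Q\cap Q'}$. Indeed, let
  $W=D_{Q\cup Q'}=X+_ZY$. The two factorisations agree in $W$, so the two
  composites $A\to X\rightrightarrows X+_ZX$ become equal in $W+_YW$. The morphism
  $X+_ZX\to W+_YW$ is a pushout of $Z\to Y$, hence a cofibration, hence a
  monomorphism. So the two composites are equal, and $A\to X$ factors through the
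  equaliser $Z$.

  Let $\kappa$ be a regular cardinal such that the given object and the domains of
  $I$ are $\kappa$-small. We claim that any $\kappa$-small $A$ is $P$-small for
  each poset of the form $P=[S]^{<\kappa}$. As the $D_p\to D_P$ are monomorphisms,
  we need only factor a given $f\colon A\to D_P$ through some $D_p$. By the first
  paragraph, the subsets $T\subseteq S$ such that $f$ factors through
  $D_{[T]^{<\kappa}}$ form a filter $\mathcal{F}$. We must show that it has a
  member of cardinality less than $\kappa$.

  If not, $\mathcal{F}$ extends to an ultrafilter $\U$ all of whose members have
  cardinality at least $\kappa$. Its restriction to a member of least cardinality
  is uniform, hence regular. So there are $U_\alpha\in\U$, for $\alpha<\kappa$,
  such that each point lies in only finitely many of them. Put
  \[
    T_\alpha=S\setminus\bigcup_{\beta\geq\alpha}U_\beta,
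    \qquad
    Q_\alpha=\bigcup_{\beta<\alpha}[T_\beta]^{<\kappa}.
  \]
  The $T_\alpha$ increase and have union $S$. Since $\kappa$ is regular, the
  $Q_\alpha$ form a continuous chain of down-closed sets with union $P$. By
  Lemma~\ref{l:cells} and smallness, $f$ factors through some $D_{Q_\alpha}$. Then
  $T_\alpha\in\mathcal{F}\subseteq\U$, although $T_\alpha$ is disjoint from
  $U_\alpha$. This contradiction proves the claim.

  Finally, let $D$ be a cell diagram on an arbitrary $\kappa$-directed $P$, with
  set of cells $S$. The claim allows us to apply Corollary~\ref{cor:fat} to $D_P$,
  writing it as the colimit of a cell diagram $D'$ on $[S]^{<\kappa}$. By the claim
  again, any $A\to D_P$ factors through some $D'_T$. By Lemma~\ref{l:mono}, it
  then factors through some $D_p$.
\end{proof}

\begin{df}
  An ultrafilter $\U$ on $S$ is \emph{bounding} if each function from $S$ to an
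  uncountable regular cardinal is bounded on some member of $\U$.
\end{df}

\begin{theorem}
  \label{thm:indep}
  Consider the statement: every stable cofibrantly generated model category whose
  cofibrations are effective monomorphisms has a combinatorial model.
  \begin{enumerate}
  \item It is true if $V=L$.
  \item It is false if arbitrarily large cardinals carry uniform bounding
    ultrafilters. In that case there is a counterexample whose homotopy category
    is not well generated.
  \end{enumerate}
  Hence it is independent of \zfc, if a supercompact cardinal is consistent.
\end{theorem}
\begin{proof}
  The first part follows from Donder's theorem, Proposition~\ref{prop:L} and
  Theorem~\ref{thm:stable}. The second is the content of the next example. Its
  hypothesis is consistent by Proposition~\ref{prop:con}.
\end{proof}

\begin{ex}
  \label{ex:stable}
  Let $\Vect$ be the category of vector spaces over the field $k$ with two
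  elements. An ultrafilter $\U$ on $S$ and a family $(x_s)_{s\in S}$ in $X$
  determine an element $\lim_\U x_s$ of the double dual $X^{**}$. It sends
  $u\in X^*$ to the constant value of $u(x_s)$ on a member of $\U$. Let $\Phi X$ be
  the span of these elements, for all bounding $\U$. Then $\Phi$ is a subfunctor of
  the double dual. It is therefore additive, and hence exact.

  We check that $\Phi$ preserves the colimit $X$ of a $\lambda$-chain $(X_\alpha)$,
  for $\lambda$ regular and uncountable. Given $(x_s)$ in $X$ and a bounding $\U$,
  there is an $\alpha$ such that $x_s$ lifts to $X_\alpha$ for all $s$ in a member
  of $\U$. Thus $\colim\Phi X_\alpha\to\Phi X$ is surjective. If
  $\xi\in\Phi X_\alpha$ vanishes in $\Phi X$, then by exactness it comes from
  $\Phi N$, where $N$ is the kernel of $X_\alpha\to X$. But $N$ is the union of the
  kernels of the $X_\alpha\to X_\beta$. Surjectivity for this chain of kernels
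  shows that $\xi$ vanishes in some $\Phi X_\beta$.

  Finite limits and colimits in $\A=\Phi{\downarrow}\Vect$ are componentwise, so
  $\A$ is abelian. The category $\C=\Ch(\A)$ of unbounded complexes is the comma
  category of the degreewise extension of $\Phi$ to $\Ch(k)$. By
  Lemma~\ref{l:comma}, the functor
  $(\pi_1,\pi_2)\colon\C\to\Ch(k)\times\Ch(k)$ preserves colimits of
  $\lambda$-chains for uncountable regular $\lambda$. It has a left adjoint
  $L(X,Y)=(X,\Phi X\oplus Y)$.

  Let $I$ and $J$ be the images under $L$ of the usual generators
  $S^{n-1}\to D^n$ and $0\to D^n$ of the two factors. Their domains and codomains
  are $\aleph_1$-small. A relative $J$-cell complex has the form
  $Z\to Z\oplus L(X,Y)$ with $X$ and $Y$ contractible, so it is a
  quasi-isomorphism. By Kan's transfer theorem \cite[Thm.~11.3.2]{Hi}, $I$ and $J$
  cofibrantly generate a model structure on $\C$. Its weak equivalences are the
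  quasi-isomorphisms and its fibrations are the epimorphisms. The loop functor is
  the shift, so $\C$ is stable. In each degree, a relative $I$-cell complex is a
  coproduct injection. Hence cofibrations are monomorphisms, and they are effective
  because $\C$ is abelian.

  In a well generated triangulated category, each object $C$ admits a cardinal
  $\kappa$ such that every morphism from $C$ to a coproduct factors through fewer
  than $\kappa$ summands \cite[Prop.~8.4.2]{Ne}. The same is true in the homotopy
  category of a presentable $\infty$-category. We show that it fails for $C=L_2k$,
  concentrated in degree zero.

  The coproduct of a set $T$ of copies of the cofibrant object $L_1k$ is
  $L_1(k^{(T)})$, and
  \[
    [C,L_1(k^{(T)})]=\Phi(k^{(T)}).
  \]
  Let $\U$ be a uniform bounding ultrafilter on $\mu$, and let
  $\xi\in\Phi(k^{(\mu)})$ be the limit along $\U$ of the standard basis. If
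  $T\subset\mu$ has cardinality less than $\mu$, the sum of the coordinates outside
  $T$ is a functional that vanishes on $k^{(T)}$. But $\xi$ sends it to $1$, so
  $\xi$ does not come from $\Phi(k^{(T)})$. As $\mu$ can be arbitrarily large, the
  homotopy category of $\C$ is not well generated, and $\C$ has no combinatorial
  model.
\end{ex}

\begin{rmk}
  Proposition~\ref{prop:L} and Theorem~\ref{thm:rank} also show that every cellular
  model category has a combinatorial model if $V=L$. We do not know whether
  Theorem~\ref{thm:main} has a stable analogue in \zfc. By
  Theorem~\ref{thm:indep}, its cofibrations could not be required to be effective
  monomorphisms.
\end{rmk}

\appendix
\section{Bounding ultrafilters}
\label{sec:ultra}

The material of this appendix is due to K.~Prikry~\cite{Pr} and
M.~Magidor~\cite{Ma}; see \cite[\S\S 1.1, 6]{Gi} for an exposition. We only put it
in the form used above.

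Let $U$ be a normal measure on a measurable cardinal $\mu$. A condition of Prikry
forcing is a pair $(s,A)$, with $s\subset\mu$ finite and $A\in U$ lying above $s$.
The forcing preserves cardinals and adds a cofinal set $C\subset\mu$ of order type
$\omega$, with $C\setminus A$ finite for each $A\in U$. The generic filter consists
of the $(s,A)$ such that $s$ is an initial segment of $C$ and
$C\setminus s\subseteq A$. Any statement of the forcing language can be decided by
shrinking $A$ and keeping $s$ fixed.

\begin{lemma}
  \label{l:prikry}
  In the Prikry extension, each function $f\colon\mu\to\lambda$ with $\lambda<\mu$
  takes only countably many values on some member of $U$.
\end{lemma}
\begin{proof}
  Fix a name for $f$ that is forced to be a function $\mu\to\lambda$. Since $U$ is
  $\mu$-complete, for each $\xi<\mu$ and each finite $s$ there is a condition
  $(s,A_{\xi,s})$ that forces a value $g(\xi,s)$ on $f(\xi)$. For the same reason,
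  $g(-,s)$ has a constant value $c(s)$ on some $B_s\in U$. By normality, $U$
  contains
  \[
    A=\{\beta:\beta\in A_{\xi,s}\text{ for all }\xi<\beta,\ s\subset\beta\},
    \qquad
    B=\{\xi:\xi\in B_s\text{ for all }s\subset\xi\}.
  \]
  Let $\xi\in B\setminus C$ lie above the finite set $C\setminus A$, and put
  $s=C\cap\xi$. Then $(s,A_{\xi,s})$ belongs to the generic filter, so
  $f(\xi)=g(\xi,s)=c(s)$. As $C$ is countable, $f$ takes countably many values on a
  final segment of $B$.
\end{proof}

\begin{prop}
  \label{prop:con}
  If a supercompact cardinal is consistent, then so is the existence of
  arbitrarily large cardinals that carry uniform bounding ultrafilters.
\end{prop}
\begin{proof}
  Let $\delta$ be supercompact. Let $V[G]$ be the extension by Magidor's iteration
  of Prikry forcing over the measurable cardinals below $\delta$. We use two of its
  properties \cite{Ma}, \cite[\S 6]{Gi}. First, $\delta$ remains strongly compact,
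  so the rank initial segment $V[G]_\delta$ is a model of \zfc. Secondly, let
  $\mu<\delta$ be measurable but not a limit of measurables; such $\mu$ are
  unbounded in $\delta$. Then the iteration below $\mu$ has cardinality less than
  $\mu$, the stage $\mu$ is Prikry forcing for a normal measure $U$, and the later
  stages add no subsets of $\mu$.

  In $V[G]$, therefore, $\mu$ is a cardinal of cofinality $\omega$, the members of
  $U$ have cardinality $\mu$, and the conclusion of Lemma~\ref{l:prikry} holds.
  Extend $U$ to a uniform ultrafilter. A function from $\mu$ to an uncountable
  regular $\lambda<\mu$ is bounded on a member of $U$, by the lemma. A function to
  a regular $\lambda>\mu$ is bounded everywhere. Since $\mu$ itself is singular,
  the ultrafilter is bounding, and $V[G]_\delta$ is the required model.
\end{proof}

\end{document}
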